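\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\cc{\curvearrowright}

\begin{document}

\title[A proximal action of $F$ on NAND trees]{A proximal action of Thompson's group $F$ on NAND trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof that Thompson's group $F$ is
  not strongly amenable. The group acts proximally and without fixed
  points on the labelings of the infinite binary tree in which each
  bit is the NAND of the two bits below it.
\end{abstract}

\maketitle

\section{Introduction}
A continuous action of a group $G$ on a compact Hausdorff space $X$ is
{\em proximal} if any two points $x,y \in X$ can be brought together:
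$g_n x$ and $g_n y$ have a common limit for some net $\{g_n\}$ in $G$.
Following Glasner~\cite{glasner}, $G$ is called {\em strongly
amenable} if all such actions have fixed points.

Hartman, Juschenko, Tamuz and Vahidi Ferdowsi~\cite{hjtv} proved that
Thompson's group $F$ is not strongly amenable. They start from the
shift over the dyadic rationals, twist it using a covering of the
Schreier graph that arises as a limit of rooted graphs, and take a
quotient by the sign change. Proximality comes from the transitivity
of $F$ on finite sets of dyadic rationals of a given size. Two later
and harder results also imply their theorem. Frisch, Tamuz and Vahidi
Ferdowsi~\cite{ftv} characterized the countable strongly amenable
groups, using a random construction and Baire category. A recent
preprint of OpenAI~\cite{openai} shows that $F$ is not even amenable,
using a theorem of Benyamini and Sternfeld on Lipschitz maps of the
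Hilbert ball (see~\cite{juschenko,kimlodha} for expositions).

Here we prove the theorem of~\cite{hjtv} with a different action, using
nothing about $F$ beyond its definition. A point of our space is an
infinite bracketed product of bits under the NAND operation
$a*b=1-ab$, and $F$ acts by moving brackets. Everything follows from
one observation: any subproduct can be rebracketed so that its value is
$0$. There are no fixed points because $0*0\neq 0$, and the action is
proximal because $0*b=a*0$ for all $a$ and $b$. No Schreier graph,
covering, quotient or transitivity lemma is needed. Like the action
in~\cite{hjtv}, ours is on a compact metric space and preserves a
probability measure, so that it is not strongly proximal. It is also
minimal.

The way the action is defined is not new: it is an inverse limit form
of Jones's construction of actions of Thompson's groups from functors
on binary forests~\cite{jones}. The role of $F$ in rebracketing
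non-associative products is studied in~\cite{gg,moore}, and
Moore~\cite{moore} relates idempotent measures to invariant ones. A
recursive coloring of dyadic partitions, by a map without fixed points,
is also central to~\cite{openai}. Our invariant measure comes from the
golden ratio threshold in Pearl's random game trees~\cite{pearl}. What
we add is the choice of NAND and the argument for proximality.

\section{Proofs}
We realize $F$ as the group of increasing piecewise linear
homeomorphisms of $[0,1]$ that have finitely many breakpoints, all
dyadic, and whose slopes are integer powers of $2$ (see~\cite{cfp}). An
element is {\em supported in} $I$ if it is the identity outside $I$.

Let $D$ be the set of {\em dyadic intervals}
$[k2^{-n},(k+1)2^{-n}]\subseteq[0,1]$, where $k,n\geq 0$ are integers;
we call $n$ the {\em level}. Write $I_L$ and $I_R$ for the left and
right halves of $I$, write $I_{RL}$ for the left half of $I_R$, and so
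on. Each linear piece of an element of $F$ has the form
$t\mapsto 2^m t+d$ with $d$ dyadic. Hence each element maps all
sufficiently short dyadic intervals affinely onto dyadic intervals.

Let $X$ be the set of labelings $x\in\{0,1\}^D$ such that
\begin{align}
  \label{eq:rule}
  x(I)=1-x(I_L)\,x(I_R) \qquad\text{for all } I\in D.
\end{align}
That is, {\em an interval is labeled $0$ exactly when both of its
halves are labeled $1$}. The set $X$ is closed in the product topology,
and so is compact and metrizable. It contains the labeling $z$ that is
$0$ on even levels and $1$ on odd levels. By~\eqref{eq:rule}, the
labels of level $n$ determine those of all levels less than $n$.

\begin{claim}
  \label{clm:action}
  There is a continuous action $F\cc X$ such that
  \begin{align}
    \label{eq:action}
    [fx](fI)=x(I)
  \end{align}
  whenever $f$ maps $I\in D$ affinely onto a dyadic interval.
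\end{claim}
\begin{proof}
  Formula~\eqref{eq:action} defines $fx$ on all but finitely many
  dyadic intervals. Wherever it applies it also applies to the two
  halves, and \eqref{eq:rule} holds, since affine maps take halves to
  halves. Fill in the remaining labels by~\eqref{eq:rule}, going from
  shorter intervals to longer ones. Each label of $fx$ depends on
  finitely many labels of $x$, so $x\mapsto fx$ is continuous. The
  identity acts trivially, and $f(gx)$ and $(fg)x$ agree on all
  sufficiently short intervals, hence everywhere.
\end{proof}

The next claim is the only computation in the proof.

\begin{claim}
  \label{clm:zero}
  For every $x\in X$ and $I\in D$ there is an $f\in F$, supported in
  $I$, such that $[fx](I)=0$.
\end{claim}
\begin{proof}
  If $x(I)=0$, take the identity. Otherwise some half of $I$ is labeled
  $0$, and by left-right symmetry we may assume that $x(I_L)=0$.
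  By~\eqref{eq:rule}, if $x(I_{RR})=0$ then $x(I_{RRR})=1$. Let $f$ be
  supported in $I$ and map, affinely and in order,
  \begin{align*}
    (I_L,I_{RL},I_{RR}) &\to (I_{LL},I_{LR},I_R)
      &&\text{if } x(I_{RR})=1,\\
    (I_L,I_{RL},I_{RRL},I_{RRR}) &\to (I_{LL},I_{LRL},I_{LRR},I_R)
      &&\text{otherwise.}
  \end{align*}
  In both cases $f$ carries a $0$ to $I_{LL}$ and a $1$ to $I_R$. The
  $0$ at $I_{LL}$ forces a $1$ at $I_L$. So $fx$ labels both halves of
  $I$ by $1$, and $[fx](I)=0$.
\end{proof}

\begin{claim}
  \label{clm:no-fixed-points}
  No point of $X$ is fixed by $F$.
\end{claim}
\begin{proof}
  By Claim~\ref{clm:zero} a fixed point would label every interval by
  $0$, which violates~\eqref{eq:rule}.
\end{proof}

\begin{proposition}
  \label{prop:proximal}
  For any $x,y\in X$ there is a sequence $\{f_n\}$ in $F$ with
  $\lim_n f_n x=\lim_n f_n y=z$.
\end{proposition}
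\begin{proof}
  For each interval $I$ of level $2n+1$, use Claim~\ref{clm:zero} to
  choose $g_I$ supported in $I_L$ and $h_I$ supported in $I_R$ with
  \begin{align*}
    [g_I x](I_L)=0 \qquad\text{and}\qquad [h_I y](I_R)=0.
  \end{align*}
  These elements are supported in intervals with disjoint interiors,
  so they commute. Let $f_n$ be the product of all of them.
  By~\eqref{eq:action}, an element that is the identity on a dyadic
  interval does not change its label. Hence $[f_n x](I_L)=0$ and
  $[f_n y](I_R)=0$, and so
  \begin{align*}
    [f_n x](I)=[f_n y](I)=1=z(I)
  \end{align*}
  for every $I$ of level $2n+1$. Thus $f_n x$, $f_n y$ and $z$ agree on
  all levels up to $2n+1$.
\end{proof}

\begin{theorem}
  The group $F$ acts proximally and without fixed points on a compact
  metric space. In particular, it is not strongly amenable.
\end{theorem}
\begin{proof}
  Apply Proposition~\ref{prop:proximal} and
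  Claim~\ref{clm:no-fixed-points} to the action of
  Claim~\ref{clm:action}.
\end{proof}

We close with the two further properties mentioned in the introduction,
neither of which is needed for the theorem.

To see that the action is minimal, fix $x,y\in X$ and $n$. For each $I$
of level $n$, apply Claim~\ref{clm:zero} to $x$ and $I$ if $y(I)=0$,
and to $x$ and $I_L$ if $y(I)=1$. If $f$ is the product of the
resulting elements, then $fx$ agrees with $y$ on all levels up to $n$.

For the invariant measure, let $p=(\sqrt5-1)/2$, so that $1-p^2=p$. If
the labels of level $n+1$ are independent Bernoulli($p$) variables,
then by~\eqref{eq:rule} so are those of level $n$. By Kolmogorov's
extension theorem there is a unique Borel probability measure $\mu$ on
$X$ under which every level has this law. The labels of finitely many
intervals with disjoint interiors are $\mu$-independent, since they are
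functions of disjoint sets of labels of a common level. For $f\in F$
and all large $n$, the map $f^{-1}$ sends the intervals of level $n$
affinely onto such a family. So by~\eqref{eq:action} the level $n$
labels of $fx$ are again independent Bernoulli($p$) variables, and
$f_*\mu=\mu$. The orbit closure of $\mu$ therefore contains no point
mass, which means that the action is not strongly proximal.

\end{document}
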